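\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\set}[2]{\{\,#1\colon #2\,\}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Zone type problems]{Zone type problems for non-symmetric convex sets in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A55, 52C17, 53C35}
\keywords{Plank problem, zone theorem, inradius, polar set, symmetric space}

\begin{abstract}
We extend the zone theorem, with its sharp constant and in every dimension, to convex sets that need not be symmetric. The inradius inequality conjectured by Bezdek and Schneider follows for caps of every radius under an additional reflection assumption.
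\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Tarski's plank problem asks for the least total width of a family of planks covering a convex body in $\R^n$. It was solved by Bang \cite{bang}. For a ball, Kadets \cite{kadets} showed that the symmetry of the planks is irrelevant: if arbitrary convex sets with inradii $r_1,\dots,r_m$ cover a ball of radius $R$, then
\begin{equation}\label{E:main}
\sum_{i=1}^m r_i\ge R.
\end{equation}
Further Euclidean results of this kind are due to Balitskiy \cite{balitskiy} and Ambrus \cite{ambrus}.

In the unit sphere $S^n\subset\R^{n+1}$ the role of the planks is played by the zones
\begin{equation}\label{E:zone}
\set{x\in S^n}{|\spd xw|\le\sin r},\qquad w\in S^n.
\end{equation}
Fejes T\'oth \cite{fejes} conjectured that the half-widths $r_i$ of zones covering $S^n$ add up to at least $\frac\pi2$. Jiang and Polyanskii \cite{jiang} proved this, together with \eqref{E:main} for zones covering a cap of radius $R\le\frac\pi2$. A polynomial approach was developed by Ortega-Moreno \cite{ortega}, Zhao \cite{zhao}, and Glazyrin, Karasev and Polyanskii \cite{gkp}. These arguments use that $-w$ is a normal of the zone whenever $w$ is.

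For arbitrary spherical convex bodies covering a cap, Bezdek and Schneider \cite{bezdek} obtained \eqref{E:main} by a volume comparison when $R\ge\frac\pi2$. They raised the problem of proving it for $R<\frac\pi2$.

Our first aim is to remove the symmetry from the zone theorem. Call a closed set $A\subset S^n$ \emph{balanced} if $0\in\conv A$. For balanced $A$ and $0\le r\le\frac\pi2$ define the \emph{generalized zone}
\begin{equation}
Z(A,r)=\set{x\in S^n}{\spd xw\le \sin r\quad\forall\,w\in A}.
\end{equation}
It is the trace on $S^n$ of a convex subset of $\R^{n+1}$ whose inradius $\sin r$ is attained at the origin. The choice $A=\{\pm w\}$ gives \eqref{E:zone}.

\begin{thm}\label{T:zone}
Let $A_1,\dots,A_m\subset S^n$ be balanced and let $Z_i=Z(A_i,r_i)$.

\textup{(i)} If the $Z_i$ cover $S^n$, then $\sum r_i\ge\frac\pi2$.

\textup{(ii)} If the $Z_i$ cover two antipodal caps of radius $R\le\frac\pi2$, then $\sum r_i\ge R$.
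\end{thm}

Both bounds are sharp. Enclosing each $Z_i$ in an ordinary zone would lose a factor that grows with the dimension: if $A$ is the vertex set of a regular $k$-simplex and $r$ is small, a zone containing $Z(A,r)$ has half-width at least of order $\sqrt k\,r$.

Every convex body of inradius $r$ lies in some $Z(A,r)$. We can therefore treat the problem of Bezdek and Schneider in the following situation.

\begin{assumption}\label{A:refl}
Let $B$ be a cap of radius $0<R\le\frac\pi2$. Let $K_1,\dots,K_m\subset S^n$ be convex bodies with inradii $r_i$ and incenters $c_i$, and let $K_i'$ be the image of $K_i$ under the point reflection in $c_i$,
\begin{equation}\label{E:refl}
x\mapsto 2\spd x{c_i}c_i-x.
\end{equation}
Suppose that each of the two families $(K_i)$ and $(K_i')$ covers $B$.
\end{assumption}

\begin{thm}\label{T:cap}
Under Assumption~\ref{A:refl} the inequality \eqref{E:main} holds, in every dimension and for every $0<R\le\frac\pi2$.
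\end{thm}

\begin{rem}
This falls short of the full conjecture of Bezdek and Schneider, since we have not been able to remove the hypothesis on $(K_i')$. That hypothesis follows from the one on $(K_i)$ if every $K_i$ is symmetric about its incenter, a case already contained in \cite{jiang}. It also follows, for bodies of any shape, if all incenters coincide with the center of $B$. We do not require the symmetric bodies $K_i\cap K_i'$ to cover $B$.
\end{rem}

Both theorems will be derived from a result about arbitrary closed sets. The \emph{covering radius} of a non-empty closed subset $A$ of a compact metric space $M$ is
\begin{equation}
\rho(A)=\max_{x\in M}d(x,A).
\end{equation}

\begin{thm}\label{T:general}
Let $M$ be a compact Riemannian symmetric space or, more generally, a space of class $(H)$ in the sense of Definition~\ref{D:H}. Let $A_1,\dots,A_m\subset M$ be non-empty and closed, and let $t_i>0$ satisfy $\sum t_i=1$. Then there is a point $x\in M$ with
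\begin{equation}\label{E:general}
d(x,A_i)\le(1-t_i)\,\rho(A_i)\qquad\forall\,1\le i\le m.
\end{equation}
In fact, every minimum point of $\sum t_i\,d(\cdot,A_i)^2$ has this property.
\end{thm}

The proof makes an extremal choice of one point from each $A_i$ and then exchanges a single point. This device is Bang's, and Kadets adapted it to non-symmetric sets. Here the quantity made extremal is the intrinsic variance of the chosen points, not the length of their sum. On the circle, a related restriction on the mass opposite an intrinsic mean appears in Hotz and Huckemann \cite{hotz}.

To estimate the variance after an exchange we write $M$ as a quotient of a Hilbert space. This representation is due to Terng and Thorbergsson \cite{terng}, and Lebedeva, Petrunin and Zolotov \cite{lpz} used it to derive distance inequalities. On the sphere it is closely related to the non-negative cross-curvature found by Kim and McCann \cite{kim}.

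Section~\ref{S:1} fixes the notation. In Section~\ref{S:2} we use the polar set of a convex body to enclose the body in a generalized zone. Section~\ref{S:3} recalls the Hilbert space representation, with a proof. Theorem~\ref{T:general} is proved in Section~\ref{S:4}, and the two covering theorems in Section~\ref{S:5}.

\section{Notations and definitions}\label{S:1}

Throughout, $n\ge1$, and $S^n$ carries the distance $d(x,y)=\arccos\spd xy$. The closed cap with center $x$ and radius $r$ is denoted by $B_r(x)$.

A \emph{convex body} is the intersection of $S^n$ with a closed convex cone that has interior points and is different from $\R^{n+1}$. Its \emph{inradius} $r\in(0,\frac\pi2]$ is the largest radius of a cap contained in it, and the center of such a cap is an \emph{incenter}.

\begin{definition}\label{D:H}
A compact metric space $M$ is of \emph{class $(H)$} if there are a real Hilbert space $\Hs$ and a surjective map $P\colon\Hs\to M$ such that
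\begin{equation}\label{E:sub}
d(P(a),y)=\min\set{\norm{a-b}}{P(b)=y}\qquad\forall\,a\in\Hs,\;\forall\,y\in M.
\end{equation}
\end{definition}

Such a map does not increase distances:
\begin{equation}\label{E:lip}
d(P(a),P(b))\le\norm{a-b}.
\end{equation}

The only property of balanced sets that we shall need is the following.

\begin{lem}\label{L:bal}
If $A\subset S^n$ is balanced, then $\rho(A)\le\frac\pi2$.
\end{lem}

\begin{proof}
Write $0=\sum\alpha_jw_j$ as a convex combination of points of $A$. For any $x\in S^n$ we have $\sum\alpha_j\spd x{w_j}=0$. Hence $\spd x{w_j}\ge0$ for some $j$.
\end{proof}

\section{Polar sets}\label{S:2}

The polar set of a convex body $K$ is the non-empty compact set
\begin{equation}
K^*=\set{u\in S^n}{\spd xu\le0\quad\forall\,x\in K}.
\end{equation}
By the bipolar theorem, $K$ is the intersection of the hemispheres $\{\spd\cdot u\le0\}$, $u\in K^*$. Consequently, for $0\le s\le\frac\pi2$,
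\begin{equation}\label{E:ball}
B_s(y)\subset K\iff\spd yu\le-\sin s\quad\forall\,u\in K^*.
\end{equation}

\begin{lem}\label{L:polar}
Let $K$ be a convex body with inradius $r<\frac\pi2$ and incenter $c$, and let $K'$ be its image under the point reflection in $c$. Then there is a balanced set $A\subset S^n\cap c^\perp$ such that
\begin{equation}
K\subset Z(A,r)\qquad\text{and}\qquad -K'\subset Z(A,r).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{E:ball}, the function
\begin{equation}
h(y)=\max_{u\in K^*}\spd yu
\end{equation}
attains its minimum over $S^n$ at $c$, and $h(c)=-\sin r$. Let $U$ be the non-empty compact set of those $u\in K^*$ with $\spd cu=-\sin r$. Each $u\in U$ can be written as
\begin{equation}\label{E:u}
u=-\sin r\,c+\cos r\,w,\qquad w\in S^n\cap c^\perp.
\end{equation}
Let $A$ be the compact set of all $w$ obtained in this way.

Suppose that $0\notin\conv A$. Then there is a unit vector $\xi\perp c$ with $\spd\xi w<0$ for all $w\in A$. By compactness there are $\delta>0$ and a relatively open neighbourhood $V$ of $U$ in $K^*$ such that
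\begin{equation}
\spd\xi u\le-\delta\quad\text{on }V,\qquad\spd cu\le-\sin r-\delta\quad\text{on }K^*\setminus V.
\end{equation}
It follows that
\begin{equation}
h(\cos\epsilon\,c+\sin\epsilon\,\xi)<-\sin r
\end{equation}
for small $\epsilon>0$, a contradiction. Hence $A$ is balanced.

Now let $x\in K$ and $w\in A$. From \eqref{E:u} we get $\spd xw\le\tan r\,\spd xc$. If $\spd xw>\sin r$, this would force $\spd xc>\cos r$. That is impossible, because $c$ and $w$ are orthonormal and $|x|=1$. Thus $K\subset Z(A,r)$.

Finally, the points of $-K'$ have the form $x-2\spd xc\,c$ with $x\in K$. Such a point has the same scalar product with every $w\in A$ as $x$ has, so it lies in $Z(A,r)$ too.
\end{proof}

\section{Lifting to a Hilbert space}\label{S:3}

The results of this section are known, cf.\ \cite{terng,lpz}. We include the short argument.

\begin{lem}\label{L:group}
A compact connected Lie group $G$ with a bi-invariant Riemannian metric is of class $(H)$.
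\end{lem}

\begin{proof}
Realize $G$ as a matrix group with Lie algebra $\mathfrak g$, and put $\Hs=L^2([0,1],\mathfrak g)$. For $a\in\Hs$ let $g_a\colon[0,1]\to G$ be the absolutely continuous solution of
\begin{equation}
\dot g_a=a\,g_a,\qquad g_a(0)=1,
\end{equation}
and define $P(a)=g_a(1)$.

The curve $g_a$ has speed $|a(t)|$, so
\begin{equation}
d(1,P(a))\le\int_0^1|a|\le\norm a.
\end{equation}
On the other hand, each $y\in G$ equals $\exp v$ for some $v\in\mathfrak g$ with $|v|=d(1,y)$. The constant function $v$ satisfies $P(v)=y$ and $\norm v=d(1,y)$. Hence $P$ is surjective and \eqref{E:sub} holds for $a=0$.

For general $a$ define
\begin{equation}
(O_ab)(t)=g_a(t)^{-1}\,b(t)\,g_a(t).
\end{equation}
Since the metric is bi-invariant, $O_a$ is a linear isometry of $\Hs$ onto itself. The curve $g=g_a\,g_{O_ab}$ satisfies $\dot g=(a+b)g$ and $g(0)=1$. Therefore
\begin{equation}
P(a+b)=P(a)\,P(O_ab).
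\end{equation}
Thus $P(a+b)=y$ if and only if $P(O_ab)=P(a)^{-1}y$. By the case $a=0$, the least norm of such a $b$ is
\begin{equation}
d(1,P(a)^{-1}y)=d(P(a),y).\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{L:quot}
Let $M$ be of class $(H)$ and let $\Gamma$ be a compact group of isometries of $M$. Then the orbit space $M/\Gamma$ is of class $(H)$.
\end{lem}

\begin{proof}
The distance in $M/\Gamma$ is $d(\Gamma x,\Gamma y)=\min_{\gamma\in\Gamma}d(x,\gamma y)$. Hence \eqref{E:sub} for $P$ implies \eqref{E:sub} for the map $a\mapsto\Gamma P(a)$.
\end{proof}

\begin{cor}\label{C:sphere}
The sphere $S^n$ is of class $(H)$, and so is every compact connected Riemannian symmetric space.
\end{cor}

\begin{proof}
We have $S^n=SO(n+1)/SO(n)$, where $SO(n+1)$ carries the metric $-\frac12\operatorname{tr}(XY)$. A compact symmetric space is the quotient, by a finite group of isometries, of a product of a flat torus and irreducible spaces $G_j/H_j$ of compact type. The metric of each $G_j/H_j$ is induced by a bi-invariant metric on $G_j$. Now apply Lemma~\ref{L:group} to the product of the torus and the $G_j$, and then Lemma~\ref{L:quot} twice.
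\end{proof}

\section{Existence of a common point}\label{S:4}

\begin{proof}[Proof of Theorem~\ref{T:general}]
By Corollary~\ref{C:sphere} it suffices to consider a space of class $(H)$. Let $P\colon\Hs\to M$ be as in Definition~\ref{D:H}. The case $m=1$ is trivial, so assume $m\ge2$; then $0<t_i<1$ for all $i$.

The continuous function
\begin{equation}
E(y)=\sum_{k=1}^mt_k\,d(y,A_k)^2
\end{equation}
attains its minimum on $M$. Let $x$ be any minimum point and choose $a\in\Hs$ with $P(a)=x$. By \eqref{E:sub} there are $b_k\in\Hs$ such that
\begin{equation}\label{E:b}
P(b_k)\in A_k,\qquad\norm{a-b_k}=d(x,A_k).
\end{equation}

Fix an index $i$, write $t=t_i$, and set
\begin{equation}
q=\frac1{1-t}\sum_{k\ne i}t_kb_k,\qquad C=\sum_{k\ne i}t_k\norm{q-b_k}^2.
\end{equation}
For arbitrary $z,b\in\Hs$, expanding the squares gives
\begin{equation}\label{E:var}
\begin{aligned}
t\norm{z-b}^2+\sum_{k\ne i}t_k\norm{z-b_k}^2
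&=t\norm{z-b}^2+(1-t)\norm{z-q}^2+C\\
&=\norm{z-tb-(1-t)q}^2+t(1-t)\norm{q-b}^2+C.
\end{aligned}
\end{equation}
If $P(b)\in A_i$, then by \eqref{E:lip} the left-hand side is at least $E(P(z))$, and hence at least $E(x)$. Choosing $z=tb+(1-t)q$, we obtain
\begin{equation}\label{E:upper}
E(x)\le t(1-t)\norm{q-b}^2+C\qquad\forall\,b\in P^{-1}(A_i).
\end{equation}
On the other hand, \eqref{E:b} and \eqref{E:var} with $z=a$ and $b=b_i$ yield
\begin{equation}\label{E:equal}
E(x)=\norm{a-tb_i-(1-t)q}^2+t(1-t)\norm{q-b_i}^2+C.
\end{equation}

First take $b=b_i$ in \eqref{E:upper}. Comparison with \eqref{E:equal} shows that
\begin{equation}\label{E:bary}
a=tb_i+(1-t)q.
\end{equation}
Next, by \eqref{E:sub} there is $b\in P^{-1}(A_i)$ with
\begin{equation}
\norm{q-b}=d(P(q),A_i)\le\rho(A_i).
\end{equation}
For this $b$, comparison of \eqref{E:upper} with \eqref{E:equal} gives
\begin{equation}\label{E:qb}
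\norm{q-b_i}\le\rho(A_i).
\end{equation}
Combining \eqref{E:b}, \eqref{E:bary} and \eqref{E:qb}, we conclude
\begin{equation}
d(x,A_i)=\norm{a-b_i}=(1-t)\norm{q-b_i}\le(1-t)\,\rho(A_i).
\end{equation}
The point $x$ does not depend on $i$, so \eqref{E:general} is proved.
\end{proof}

For balanced subsets of the sphere this takes the following form.

\begin{cor}\label{C:choice}
Let $A_0,\dots,A_m\subset S^n$ be balanced, and let $s_i>0$ satisfy $\sum_{i=0}^ms_i=\frac\pi2$. Then there are $w_i\in A_i$ and $x\in S^n$ such that
\begin{equation}\label{E:choice}
\spd x{w_i}\ge\sin s_i\qquad\forall\,0\le i\le m.
\end{equation}
Equivalently, the caps $B_{s_i}(w_i)$ all lie in one closed hemisphere.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:general} in $M=S^n$ with $t_i=\frac2\pi s_i$. By Lemma~\ref{L:bal},
\begin{equation}
d(x,A_i)\le(1-t_i)\tfrac\pi2=\tfrac\pi2-s_i.
\end{equation}
A point $w_i\in A_i$ nearest to $x$ then satisfies \eqref{E:choice}.
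\end{proof}

\section{Proof of Theorems \ref{T:zone} and \ref{T:cap}}\label{S:5}

\begin{proof}[Proof of Theorem~\ref{T:zone}]
Part (i) is the case $R=\frac\pi2$ of part (ii). Suppose that the $Z_i$ cover $B_R(e)\cup B_R(-e)$ and that $\sum r_i<R$. Choose $s_i>r_i$, $1\le i\le m$, such that
\begin{equation}
R'=\sum_{i=1}^ms_i<R.
\end{equation}
Put $s_0=\frac\pi2-R'>0$ and $A_0=\{e,-e\}$, and let $x$ and $w_i$ be given by Corollary~\ref{C:choice}.

The inequality \eqref{E:choice} for $i=0$ says that $x$ lies in $B_{R'}(e)\cup B_{R'}(-e)$. For $i\ge1$ it gives
\begin{equation}
\spd x{w_i}\ge\sin s_i>\sin r_i,
\end{equation}
so $x\notin Z_i$. This contradicts the covering hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cap}]
If some $r_i$ equals $\frac\pi2$, there is nothing to prove. Otherwise Lemma~\ref{L:polar} provides balanced sets $A_i$ with
\begin{equation}
K_i\cup(-K_i')\subset Z(A_i,r_i).
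\end{equation}
By Assumption~\ref{A:refl}, the sets $K_i$ cover $B$ and the sets $-K_i'$ cover $-B$. Hence the $Z(A_i,r_i)$ cover $B\cup(-B)$, and Theorem~\ref{T:zone}\,(ii) gives \eqref{E:main}.
\end{proof}

\begin{rem}
Both theorems are sharp for every choice of positive $r_i$ with $\sum r_i=R$. Let $e,f$ be orthonormal, and write
\begin{equation}
(\spd xe,\spd xf)=\varrho\,(\cos\theta,\sin\theta),\qquad0\le\varrho\le1.
\end{equation}
Every $x\in B_R(e)$ has such a representation with $|\theta|\le R$. Divide $[-R,R]$ into intervals $[\theta_i-r_i,\theta_i+r_i]$.

The lunes $\{|\theta-\theta_i|\le r_i\}$ cover $B_R(e)$. They have inradii $r_i$ and are symmetric about their incenters, so equality holds in Theorem~\ref{T:cap}. The zones $Z(\{\pm w_i\},r_i)$ with $w_i=-\sin\theta_i\,e+\cos\theta_i\,f$ contain these lunes and their antipodal images, so equality holds in Theorem~\ref{T:zone}.

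Equality in Theorem~\ref{T:zone}\,(i) also occurs without any symmetry. Let $A_1$ and $A_2$ be arbitrary balanced sets lying in mutually orthogonal subspaces, and let $r_1+r_2=\frac\pi2$. A point $x$ outside both $Z(A_1,r_1)$ and $Z(A_2,r_2)$ would satisfy $|x|^2>\sin^2r_1+\sin^2r_2=1$. Hence these two sets cover $S^n$.
\end{rem}

\end{document}
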